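\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\frac}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{frontmatter}

\title{Uniqueness and non-uniqueness of extremal functions for Trudinger-Moser inequalities in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extremal functions for the sharp Trudinger-Moser inequality on a ball were recently shown to be unique up to sign. We study general domains in $\R^n$, $n\geq 3$, with or without a singular weight. At the critical exponent the extremal function is unique whenever an explicit ratio of two Poincar\'e constants is large; no symmetry, convexity or smoothness is needed. This covers all convex domains outside a compact family of shapes, all polytopes with at most $e^{n/200}/2$ facets, and thin spherical shells. Below a fixed fraction of the critical exponent, uniqueness holds on every bounded domain. In the opposite direction, convexity does not imply uniqueness: there is an ellipsoid of revolution in $\R^3$ on which Moser's inequality has two non-congruent positive extremal functions.
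\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\Omega$ be a bounded connected open subset of $\R^n$, $n\geq 2$. Write $\omega_n$ for the volume of the unit ball, $q=n/(n-1)$ and $\alpha_n=(n^n\omega_n)^{1/(n-1)}$. For $0\leq\beta<1$, the Trudinger-Moser inequality reads
\be\label{TM}
\sup_{u\in W_0^{1,n}(\Omega),\,\|\nabla u\|_n\leq 1}\int_\Omega \f{e^{\gamma |u|^{q}}}{|x|^{n\beta}}dx<+\infty,\qquad 0<\gamma\leq(1-\beta)\alpha_n.
\ee
It is due to Trudinger \cite{Tru} and Moser \cite{Moser} when $\beta=0$, and to Adimurthi and Sandeep \cite{AS} when $\beta>0$. Compactness can be lost at the critical exponent $\gamma=(1-\beta)\alpha_n$, and the first problem was to find extremal functions there. For $\beta=0$ this was done by Carleson and Chang \cite{CC} on balls, by Flucher \cite{Flu} in the plane and by K.-C. Lin \cite{Lin} in all dimensions. For $\beta>0$ it was done by Csat\'o and Roy \cite{CR} and by Csat\'o, Nguyen and Roy \cite{CNR}. Yang and Zhu \cite{YZ}, whose paper is our starting point, obtained extremal functions for a stronger planar singular inequality by blow-up analysis.

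These methods do not say how many extremal functions there are. Uniqueness on balls was conjectured by Adimurthi, Karthik and Giacomoni \cite{AKG} and, for the disc, by Chen, Lu, Xue and Zhu \cite{CLXZ}. It was proved in 2026 by Li and Sun \cite{LS} for the disc, by Guo and Liu \cite{GL} for the disc with a singular weight, and by Guo \cite{Guo} for balls in dimension $n\geq3$. The whole plane was treated by Cassani, Zhang and Zhu \cite{CZZ}. All these proofs pass through an ordinary differential equation. We know of no earlier uniqueness theorem at the critical exponent on a bounded domain other than a ball.

Convex domains are the natural next case. On a convex planar domain, the extremal function of the embedding into $L^p$ is unique by a theorem of C.-S. Lin \cite{CSLin}, and even the positive solution of the Lane-Emden equation is now known to be unique \cite{BCDT,CLPZZ}. Luo, Pan and Peng \cite{LPP} proved uniqueness results on such domains for concentrating solutions of the Trudinger-Moser equation.\\

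We prove uniqueness at the critical exponent for a large class of domains in every dimension $n\geq3$, and we show that this class cannot contain all convex domains. Set
\be\label{rho}
d\mu=\f{1-\beta}{\omega_n}\f{dx}{|x|^{n\beta}},\qquad
A_p=\sup_{\|\nabla v\|_n^q\leq(1-\beta)\alpha_n}\int_\Omega|v|^pd\mu,\qquad
\varrho_\beta(\Omega)=n^n\f{A_q}{A_n},
\ee
where $v$ ranges over $W_0^{1,n}(\Omega)$. The number $\varrho_\beta(\Omega)$ is invariant under dilations.

\begin{theorem}\label{Thm1}
Let $n\geq3$, $0\leq\beta<1$, and let $\Omega\subset\R^n$ be a bounded domain with
\be\label{crit}\varrho_\beta(\Omega)\geq 100\,n^4\,9^n.\ee
Then for every $0<\gamma\leq(1-\beta)\alpha_n$, the supremum in (\ref{TM}) is attained by exactly two functions $\pm u$. Moreover $0<\gamma |u|^q\leq n-2$ in $\Omega$.
\end{theorem}

For smaller exponents no hypothesis on $\Omega$ is needed. By a positive critical point we mean a positive $u\in W_0^{1,n}(\Omega)$ with $\|\nabla u\|_n=1$ that solves $-\Delta_nu=\lambda|x|^{-n\beta}u^{q-1}e^{\gamma u^q}$ weakly for some $\lambda>0$. The multiplier $\lambda$ is not prescribed.

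\begin{theorem}\label{Thm2}
Let $n\geq3$, $0\leq\beta<1$, and let $\Omega\subset\R^n$ be any bounded domain. Put
$$\theta_n=\Big(\f{n-1}{n^2}\Big)^{1/(n-1)}\big(1-e^{-(n-2)/n}\big),$$
so that $\theta_n>1/8$ and $\theta_n\to1-1/e$. For $0<\gamma\leq\theta_n(1-\beta)\alpha_n$ there is exactly one positive critical point, and up to sign it is the only extremal function for (\ref{TM}).
\end{theorem}

Condition (\ref{crit}) can be checked from elementary geometric data.

\begin{theorem}\label{Thm3}
Let $n\geq3$. The conclusion of Theorem \ref{Thm1} holds in each of the following cases.

$(i)$ $\beta=0$, and $\Omega$ is a bounded convex domain whose inradius $r$ satisfies
$$\Big(\f{|\Omega|}{\omega_nr^n}\Big)^{(n-2)/(n-1)}\geq100\,n^4\,9^n.$$

$(ii)$ $\beta=0$, and $\Omega$ is a bounded convex polytope with at most $e^{n/200}/2$ facets. This includes every simplex and every parallelepiped when $n\geq1800$.

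$(iii)$ $0\leq\beta<1$, and $\Omega=\{1<|x|<1+\epsilon\}$ with $\epsilon>0$ sufficiently small. In particular, the extremal functions on thin shells are radial.
\end{theorem}

Thus, in each dimension $n\geq3$, the convex domains on which uniqueness fails form a relatively compact family up to similarities. In dimension three this family is not empty, although it does not contain the ball \cite{Guo}.

\begin{theorem}\label{Thm4}
There is $L>1$ such that on the ellipsoid
$$\Omega_L=\{x\in\R^3:\ x_1^2+x_2^2+x_3^2/L^2<1\}$$
the supremum
$$\sup_{u\in W_0^{1,3}(\Omega_L),\,\|\nabla u\|_3\leq1}\int_{\Omega_L}e^{\alpha_3|u|^{3/2}}dx$$
is attained by two positive functions, and no isometry of $\Omega_L$ carries one to the other.
\end{theorem}

These results rest on the fact that $q<n$ when $n\geq3$. The Euler-Lagrange equation is then sublinear in the range $\gamma u^q\leq n-2$, where the argument of D\'iaz and Sa\'a \cite{DS} applies. Uniqueness of small solutions is familiar from concave-convex problems \cite{ABC}. The point here is that under (\ref{crit}) every maximizer lies in this range, even at the critical exponent. We prove this by comparing a lower and an upper bound for the energy near the maximum. For Theorem \ref{Thm4}, we bound the multipliers of the extremal functions uniformly in $L$. A single barrier then separates these functions into two classes. The ball has an extremal function of one class, a long ellipsoid has one of the other, and both classes occur at the transition. The few numerical inequalities in this proof are evaluations of explicit elementary expressions.

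The constant in (\ref{crit}) is not meant to be optimal. We do not decide whether uniqueness holds on all convex domains when $n=2$ or $n\geq4$.\\

Theorems \ref{Thm1} and \ref{Thm2} are proved in Section 2, and Theorems \ref{Thm3} and \ref{Thm4} in Section 3. From now on $n\geq3$ and $m=n-1$, so that $q-1=q/n=1/m$.

\section{Proof of Theorems \ref{Thm1} and \ref{Thm2}}

\subsection{Normalization and an explicit Trudinger-Moser constant}

For $v\in W_0^{1,n}(\Omega)$ and $0<t\leq1$ define
$$E(v)=\f{\|\nabla v\|_n^n}{((1-\beta)\alpha_n)^m},\qquad
\Phi(v)=\int_\Omega\big(e^{|v|^q}-1\big)d\mu,\qquad S(t)=\sup_{E(v)\leq t}\Phi(v).$$
The substitution $v=\gamma^{1/q}u$ turns (\ref{TM}) into the problem $S(t)$ with $t=(\gamma/((1-\beta)\alpha_n))^m$. For $t<1$ the supremum is attained, since (\ref{TM}) gives uniform integrability.

Put $f(s)=s^{q-1}e^{s^q}$. A nonnegative maximizer has $E(v)=t$, and for some $\Lambda>0$ it satisfies
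\be\label{EL}
\f{1}{((1-\beta)\alpha_n)^m}\int_\Omega|\nabla v|^{n-2}\nabla v\cdot\nabla\phi\,dx=\Lambda\int_\Omega f(v)\phi\,d\mu,
\qquad\forall\phi\in W_0^{1,n}(\Omega).
\ee
For any fixed $v\in W_0^{1,n}(\Omega)$, the function $|x|^{-n\beta}f(|v|)$ lies in $L^p(\Omega)$ for some $p>1$. Hence nonzero nonnegative solutions of (\ref{EL}) are bounded, continuous and positive in $\Omega$ \cite{Serrin}. An arbitrary maximizer $v$ is continuous for the same reason, and $|v|$ is also a maximizer, so $v$ has one sign. It is therefore enough to consider positive maximizers.

The weight can be removed by the map $X=|x|^{-\beta}x$, as in \cite{CNR,Guo}. This map sends $\mu$ to $dX/\omega_n$, and its least singular value is $(1-\beta)|x|^{-\beta}$. Thus $\tilde v(X)=v(x)$ satisfies, for every Borel set $D\subset\Omega$,
\be\label{change}
\f{1}{n^n\omega_n}\int_{X(D)}|\nabla\tilde v|^ndX\leq\f{1}{((1-\beta)\alpha_n)^m}\int_D|\nabla v|^ndx.
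\ee
Since $C_0^\infty(\Omega\setminus\{0\})$ is dense in $W_0^{1,n}(\Omega)$, we have $\tilde v\in W_0^{1,n}(X(\Omega))$.

We need (\ref{TM}) with an explicit constant. The proof follows the scheme of Adams \cite{Adams}.

\begin{lemma}\label{L-Moser}
If $z\geq0$ and $E(z)\leq1$, then $\int_{\{z>0\}}e^{z^q}d\mu\leq12m\,\mu(\{z>0\})$.
\end{lemma}

\noindent{\it Proof.} By (\ref{change}), symmetrization and Moser's change of variable, it suffices to prove $\int_0^\infty e^{-F}d\tau\leq12m$, where $F(\tau)=\tau-w(\tau)^q$, $w\geq0$, $w(0)=0$ and $\int_0^\infty|w'|^nd\tau\leq1$. H\"older's inequality gives $F\geq0$.

Fix $\ell>0$. Suppose that $F\leq\ell$ at two points $\tau_1,\tau_2$ with $\tau_1\geq6m\ell$ and $\tau_2-\tau_1\geq6m\ell$. Put
$$d=1-\int_0^{\tau_1}|w'|^nd\tau,\qquad b=\f{\tau_2-\tau_1}{\tau_2},\qquad \xi=\f db.$$
From $\tau_1-\ell\leq w(\tau_1)^q\leq(1-d)^{1/m}\tau_1$ we get $d\leq m\ell/\tau_1$, and so
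$$\xi\leq m\ell\Big(\f1{\tau_1}+\f1{\tau_2-\tau_1}\Big)\leq\f13.$$
The inequalities of H\"older and Young yield
$$\f{w(\tau_2)}{\tau_2^{1/q}}\leq(1-d)^{1/n}(1-b)^{1/q}+d^{1/n}b^{1/q}\leq1-b\Big(\f{\xi}{n}+\f1q-\xi^{1/n}\Big).$$
The last bracket decreases for $\xi\in[0,1]$, so it is at least $1-3^{-1/n}-2/(3n)$. This exceeds $1/(4n)$, because $n(1-3^{-1/n})\geq3(1-3^{-1/3})>11/12$. Hence $w(\tau_2)^q/\tau_2<1-b/(4n)$, that is, $F(\tau_2)>(\tau_2-\tau_1)/(4n)\geq\ell$. This is a contradiction.

It follows that $|\{F\leq\ell\}|\leq12m\ell$, and $\int_0^\infty e^{-F}d\tau=\int_0^\infty|\{F\leq\ell\}|e^{-\ell}d\ell\leq12m$. $\hfill\Box$

\subsection{Uniqueness in the sublinear range}

The next lemma is the D\'iaz-Sa\'a comparison, with the test functions of Lindqvist \cite{Lindqvist}. It requires no regularity of $\partial\Omega$.

\begin{lemma}\label{L-DS}
Let $v_1,v_2$ be positive solutions of (\ref{EL}) with multipliers $\Lambda_1,\Lambda_2$. If $E(v_1)=E(v_2)$ and $v_i^q\leq n-2$ for $i=1,2$, then $v_1=v_2$.
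\end{lemma}

\noindent{\it Proof.} We may assume $\Lambda_1\leq\Lambda_2$. In terms of $y=s^q$, the function $g(s)=f(s)/s^m$ equals $y^{2-n}e^y$. So it is strictly decreasing for $0<s^q\leq n-2$.

For $\epsilon>0$ let $a_i=v_i+\epsilon$ and $\phi_i=(a_1^n-a_2^n)^+/a_i^m\in W_0^{1,n}(\Omega)$. On $\{v_1>v_2\}$ we have
\begin{align*}
&|\nabla v_1|^{n-2}\nabla v_1\cdot\nabla\phi_1-|\nabla v_2|^{n-2}\nabla v_2\cdot\nabla\phi_2\\
&\quad=\Big(|\nabla a_1|^n-|\nabla a_2|^{n-2}\nabla a_2\cdot\nabla\f{a_1^n}{a_2^m}\Big)
+\Big(|\nabla a_2|^n-|\nabla a_1|^{n-2}\nabla a_1\cdot\nabla\f{a_2^n}{a_1^m}\Big).
\end{align*}
Both brackets are nonnegative by Young's inequality. Hence $\Lambda_2\int f(v_2)\phi_2d\mu\leq\Lambda_1\int f(v_1)\phi_1d\mu$. Let $\epsilon\to0$, using Fatou's lemma on the left and dominated convergence on the right. We obtain
$$\Lambda_2\int_\Omega g(v_2)(v_1^n-v_2^n)^+d\mu\leq\Lambda_1\int_\Omega g(v_1)(v_1^n-v_2^n)^+d\mu<\infty.$$
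Since $\Lambda_2g(v_2)>\Lambda_1g(v_1)$ on $\{v_1>v_2\}$, this forces $v_1\leq v_2$. Finally, $E(v_i)=\Lambda_i\int v_if(v_i)d\mu$ and $sf(s)$ is strictly increasing. Equality of the energies therefore gives $v_1=v_2$. $\hfill\Box$

\subsection{A lower bound for the energy near the maximum}

The following estimate depends neither on $\Omega$ nor on the multiplier. Its first step is the level set argument of \cite{Talenti,KP}, which is also used in \cite{Guo}.

\begin{lemma}\label{L-top}
Let $v$ be a positive solution of (\ref{EL}), $c=\sup_\Omega v$, $0\leq s<c$ and $b=1-(s/c)^q$. Then
$$E\big((v-s)^+\big)\geq\f{mb}{n^2}\Big(1-e^{-bc^q/n}\Big)^m.$$
\end{lemma}

\noindent{\it Proof.} For $0<s<c$ consider the positive nonincreasing functions
$$V(s)=\mu(\{v>s\}),\qquad J(s)=\Lambda\int_{\{v>s\}}f(v)d\mu,\qquad C(s)=J(s)^{1/m}.$$
Testing (\ref{EL}) with $\min\{(v-s)^+,h\}$ gives
\be\label{layer}E\big(\min\{(v-s)^+,h\}\big)=\int_s^{s+h}J(\sigma)d\sigma.\ee
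Apply the coarea formula, the isoperimetric inequality and H\"older's inequality to $\tilde v$ on $\{s<\tilde v<s+h\}$. By (\ref{change}) and (\ref{layer}), the limit $h\to0$ gives, for almost every $s$,
$$n\omega_n^{1/n}(\omega_nV)^{1/q}\leq(n^n\omega_nJ)^{1/n}(-\omega_nV')^{1/q}.$$
This says that $V\leq-CV'$. Since $J'=\Lambda fV'$ almost everywhere, we get
\be\label{dC}-mC^mC'=-CJ'\geq\Lambda fV.\ee
As $C^n$ is nonincreasing and positive, integration of (\ref{dC}) yields
$$C(s)^n\geq q\Lambda\int_s^cfVd\sigma=\Lambda\int_{\{v>s\}}\big(e^{v^q}-e^{s^q}\big)d\mu\geq c^{1-q}J(s)-\Lambda e^{s^q}V(s).$$
Thus $\Lambda e^{s^q}V\geq C^m(c^{1-q}-C)$. Inserting this in (\ref{dC}), we find
$$-C'(s)\geq\f{s^{q-1}}{m}\big(c^{1-q}-C(s)\big)\quad\text{almost everywhere}.$$
The singular part of the measure $-dC$ is nonnegative. Hence $(c^{1-q}-C(s))e^{-s^q/n}$ is nondecreasing. Its limit as $s\uparrow c$ is at most $c^{1-q}e^{-c^q/n}$, and so
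$$J(s)\geq\f1c\Big(1-e^{-(c^q-s^q)/n}\Big)^m.$$
Now use (\ref{layer}) and the variable $\xi=1-(\sigma/c)^q$, for which $|d\xi|\leq q\,d\sigma/c$:
$$E\big((v-s)^+\big)\geq\f1q\int_0^b\big(1-e^{-\xi c^q/n}\big)^md\xi\geq\f1q\big(1-e^{-bc^q/n}\big)^m\int_0^b\Big(\f\xi b\Big)^md\xi.$$
The last step uses concavity of $1-e^{-\xi c^q/n}$, and it gives the stated bound. $\hfill\Box$

\subsection{An upper bound for maximizers}

We now use maximality. The function is cut at a level chosen according to the energy below that level; a related truncation appears in \cite{LL}.

\begin{proposition}\label{P-sup}
Let $v$ be a positive maximizer for $S(t)$, where $0<t\leq1$, and let $T>0$. If $\sup_\Omega v^q\geq2T$, then
\be\label{supbound}\varrho_\beta(\Omega)\leq\f{24\,m\,n^{n+2}e^T}{T^m(1-e^{-T/n})^m}.\ee
\end{proposition}

\noindent{\it Proof.} Let $c=\sup v$ and $\eta(s)=E(\min\{v,s\})$. By (\ref{layer}), $\eta$ is continuous, $\eta(s)\geq sJ(s)$, and $0<\eta(s)<t$ for $0<s<c$. The quotient $s^q/\eta(s)^{1/m}$ therefore tends to $0$ as $s\to0$, while at $s=c$ it is at least $2T$. Fix $s\in(0,c)$ such that, with $\eta=\eta(s)$,
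\be\label{level}s^q=T\eta^{1/m}\leq T.\ee
Put $z=(v-s)^+$, so that $E(z)=t-\eta\leq1-\eta$. The definition of $A_n$, applied to $\min\{v,s\}$, gives
$$\mu(\{v>s\})\leq A_n\eta/s^n=A_nT^{-m}.$$
On $\{v>s\}$, convexity of the $q$-th power gives
$$v^q\leq\eta^{1-q}s^q+(1-\eta)^{1-q}z^q=T+\big((1-\eta)^{-1/n}z\big)^q.$$
Hence, by Lemma \ref{L-Moser},
\be\label{high}\int_{\{v>s\}}e^{v^q}d\mu\leq12m\,e^TA_nT^{-m}.\ee

The function $(t/\eta)^{1/n}\min\{v,s\}$ has energy $t$, and $e^{\theta a}-1\leq\theta(e^a-1)$ for $0\leq\theta\leq1$. Therefore
\be\label{low}\Phi(\min\{v,s\})\leq\Big(\f\eta t\Big)^{1/m}S(t)\leq\Big(1-\f{t-\eta}{mt}\Big)S(t).\ee
Now $S(t)=\Phi(v)$ is at most the sum of the left sides of (\ref{high}) and (\ref{low}). Also $S(t)\geq t^{1/m}A_q\geq tA_q$. It follows that
$$E(z)=t-\eta\leq\f{12m^2e^TA_n}{T^mA_q}=\f{12m^2n^ne^T}{T^m\varrho_\beta(\Omega)}.$$
On the other hand, (\ref{level}) shows that the number $b$ in Lemma \ref{L-top} satisfies $b\geq1/2$ and $bc^q\geq T$. Thus
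$$E(z)\geq\f{m}{2n^2}\big(1-e^{-T/n}\big)^m.$$
The two bounds for $E(z)$ give (\ref{supbound}). $\hfill\Box$

\subsection{Completion of the proof of Theorem \ref{Thm1}}

Take $T=(n-2)/2$. Then $1-e^{-T/n}\geq(1-2/n)(1-e^{-1/2})$ by concavity. Moreover $(1-2/n)^{-m}=((m+1)/(m-1))^m\leq9$. So the right side of (\ref{supbound}) is at most
$$24\cdot81\,e^{-1/2}\,mn^3\Big(\f{2\sqrt e}{1-e^{-1/2}}\Big)^m<1180\,mn^3(8.4)^m<100\,n^49^n.$$
For the last inequality use $m/n\leq3/4$ if $m\leq3$, and $(8.4/9)^m<0.76$ if $m\geq4$. By (\ref{crit}) and Proposition \ref{P-sup}, every positive maximizer for $S(t)$, $0<t\leq1$, satisfies $v^q\leq n-2$. Lemma \ref{L-DS} shows that there is at most one.

It remains to show that $S(1)$ is attained. The positive maximizers $v_t$, $t<1$, are uniformly bounded. Along a sequence $t\uparrow1$ they converge weakly and almost everywhere to some $v$ with $E(v)\leq1$. By dominated convergence, $\Phi(v)=\lim_{t\uparrow1}S(t)$. If $E(z)\leq1$, then $S(t)\geq\Phi(t^{1/n}z)\to\Phi(z)$. Hence $\Phi(v)=S(1)$. $\hfill\Box$

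\subsection{Completion of the proof of Theorem \ref{Thm2}}

The hypothesis means that $t\leq\theta_n^m$. Let $v$ be a positive solution of (\ref{EL}) with $E(v)=t$ and supremum $c$. Lemma \ref{L-top} with $s=0$ gives
$$\f{m}{n^2}\big(1-e^{-c^q/n}\big)^m\leq t\leq\f{m}{n^2}\big(1-e^{-(n-2)/n}\big)^m.$$
So $c^q\leq n-2$, and Lemma \ref{L-DS} gives uniqueness. Since $t<1$, a positive maximizer exists, and it must be this solution. $\hfill\Box$

\section{Proof of Theorems \ref{Thm3} and \ref{Thm4}}

\subsection{Proof of Theorem \ref{Thm3}}

Let $\beta=0$ and let $\Omega$ be convex with inradius $r$. We claim that
\be\label{convex}\varrho_0(\Omega)\geq\Big(\f{|\Omega|}{\omega_nr^n}\Big)^{1-1/m}.\ee
The number $n^n/A_n$ is the first Dirichlet eigenvalue of the $n$-Laplacian. The Hersch-Protter inequality for convex domains \cite{Kaj,Brasco} states that
$$\f{n^n}{A_n}\geq(n-1)\Big(\f{\pi}{n\sin(\pi/n)}\Big)^nr^{-n},$$
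and this is at least $2r^{-n}$. Let $d$ be the distance to $\partial\Omega$. For $0<s<r$, the set $\{d>s\}$ contains a translate of $(1-s/r)\Omega$. So the mean of $d$ over $\Omega$ is at least $r/(n+1)$. Taking $v=(n^n\omega_n/|\Omega|)^{1/n}d$ in (\ref{rho}) and using Jensen's inequality, we get
$$A_q\geq\Big(\f{|\Omega|}{\omega_nr^n}\Big)^{1-1/m}\Big(\f{n}{n+1}\Big)^qr^n.$$
Since $(n/(n+1))^q>1/2$, this proves (\ref{convex}) and hence $(i)$.

For $(ii)$, we may assume that the unit ball centered at $0$ is a largest ball in $\Omega$. If $|x|<10$ and $x\notin\Omega$, then $x\cdot\nu\geq|x|/10$ for the outer unit normal $\nu$ of some facet. The cap $\{\xi\in\mathbb{S}^{n-1}:\xi\cdot\nu\geq1/10\}$ has normalized measure at most $e^{-n/200}$ \cite[Lemma 2.2]{Ball}. Therefore $|\Omega|\geq10^n\omega_n/2$. A bounded polytope has at least $n+1$ facets, so the hypothesis forces $n\geq300$. For such $n$, (\ref{convex}) gives
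$$\varrho_0(\Omega)\geq10^{n-q}/2\geq10^n/22\geq100\,n^49^n.$$

For $(iii)$, Poincar\'e's inequality along rays gives $A_n\leq C\epsilon^n$. Testing with a multiple of $\epsilon^{-1/n}d$ gives $A_q\geq\epsilon^2/C$. Here $C$ depends only on $n$ and $\beta$. Hence $\varrho_\beta(\Omega)\to\infty$ as $\epsilon\to0$. The unique positive extremal function is invariant under rotations. $\hfill\Box$\\

Part $(iii)$ is false for $n=2$, $\beta=0$ and $\gamma=4\pi$. On the planar annulus, a radial $u$ with $\|\nabla u\|_2\leq1$ satisfies $u^2\leq\epsilon/(2\pi)$ and $\int u^2dx\leq(1+\epsilon)\epsilon^2/\pi^2$. Thus $\int(e^{4\pi u^2}-1)dx\leq(4/\pi+o(1))\epsilon^2$. An inscribed disc already gives more than $\pi e\epsilon^2/4$ by \cite{CC}. So thin planar annuli carry a continuum of non-radial extremal functions.

\subsection{Test functions in dimension three}

In the rest of the paper $n=3$, $\beta=0$ and $t=1$. Thus
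$$q=\f32,\qquad d\mu=\f{3}{4\pi}dx,\qquad E(v)=\f1{36\pi}\int|\nabla v|^3dx,\qquad\mu(\Omega_L)=L.$$
Write $S_L$ for the supremum $S(1)$ on $\Omega_L$, $L\geq1$. For $L\leq L'$ we have $\Omega_L\subset\Omega_{L'}\subset(L'/L)\Omega_L$, and so $S_L\leq S_{L'}\leq(L'/L)^3S_L$. In particular $S_L$ is continuous in $L$.

We use the following form of the existence theorem. On a smooth bounded domain, the supremum is strictly larger than the limit of $\Phi$ along any concentrating sequence \cite{CC,Lin}; see also \cite{CNR}. Together with the alternative of Lions \cite{Lions}, this gives:
\begin{itemize}
\item[(E)] Every maximizing sequence for $S_L$ has a subsequence that converges strongly in $W_0^{1,3}(\Omega_L)$ to a maximizer.
\end{itemize}

\begin{lemma}\label{L-test}
There holds $S_1>5.71$, $S_3>7.38$, $S_{17}>8.15$ and $S_{55}>8.77$.
\end{lemma}

\noindent{\it Proof.} {\it Step 1. The ball.} Let
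$$w(\tau)=\f{7^{1/3}}4\Big(\tau-\f{\tau^3}{1200}\Big)\quad(0\leq\tau\leq20),\qquad w(\tau)=w(20)\quad(\tau\geq20).$$
Then $w$ is nondecreasing and $\int_0^\infty(w')^3d\tau=\f7{64}\cdot20\cdot\f{16}{35}=1$. Put $\psi=w^{3/2}-\tau$. The values of $1000\,e^{\psi(k)}$, rounded down, are
$$\begin{array}{c|cccccccccc}
k&1&2&3&4&5&6&7&8&9&10\\\hline
&511&343&272&244&242&257&287&330&383&439\\[1.5ex]
k&11&12&13&14&15&16&17&18&19&\\\hline
&490&521&519&476&395&291&188&105&50&
\end{array}$$
and their sum is $6343$. On $(0,20)$ we have $\psi''\geq\f32w^{1/2}w''>-0.182$. By Jensen's inequality and Taylor's formula,
$$\int_{k-1/2}^{k+1/2}e^\psi d\tau\geq e^{\psi(k)-0.182/24}\geq0.9924\,e^{\psi(k)},\qquad1\leq k\leq19.$$
Using $w\geq0$ on $(0,1/2)$ and $w\geq w(19)$ on $(39/2,\infty)$, we obtain
\be\label{oneD}\int_0^\infty e^\psi d\tau\geq(1-e^{-1/2})+0.9924\cdot6.343+0.05\,e^{-1/2}>6.71.\ee
The function $v(x)=w(-3\log|x|)$ has $E(v)=1$ and $\Phi(v)=\int_0^\infty e^\psi d\tau-1$. So $S_1>5.71$.

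{\it Step 2. Elongated level sets.} We transplant $w$ in the spirit of \cite{Flu,Lin}, but to an explicit family of sets. For $0\leq a\leq1$ let $K_a$ consist of the points within distance $a$ of the segment $\{(0,0,x_3):|x_3|\leq3a^4/4\}$. Define a Lipschitz function $a(x)$ on $K_1$ by $x\in\partial K_{a(x)}$. The normal velocity of $\partial K_a$ is $1+3a^3|\nu_3|$, and this equals $1/|\nabla a|$. Adding the contributions of the cylinder and the two hemispheres gives
$$\int_{\partial K_a}|\nabla a|^2dS=4\pi a^2\Big(\f{3a^3}4+\f1{1+3a^3}\Big)=4\pi a^2(1-D),$$
where
$$D=\f{\xi(3-\xi)}{4(1+\xi)}\in\Big[0,\f14\Big],\qquad\xi=3a^3.$$
Set
$$\tau(a)=\int_a^1\f{3\,da'}{a'\sqrt{1-D(a')}},\qquad v(x)=w\big(\tau(a(x))\big).$$
By the coarea formula, $E(v)=\int_0^\infty(w')^3d\tau=1$. The isoperimetric and H\"older inequalities give
$$36\pi|K_a|^2\leq|\partial K_a|^3\leq4\pi a^2(1-D)\Big(\f{d}{da}|K_a|\Big)^2.$$
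Hence $\mu(K_a)e^{\tau(a)}$ is nondecreasing in $a$. Its limit as $a\to0$ is $e^\chi$, where
$$\chi=\int_0^3\Big(\f1{\sqrt{1-D}}-1\Big)\f{d\xi}\xi\geq\int_0^3\Big(\f D2+\f{3D^2}8\Big)\f{d\xi}\xi=\f{17}{16}\log4-\f{285}{256}>0.3596.$$
Thus $\mu(K_a)\geq1.432\,e^{-\tau(a)}$ for all $a$. The layer cake formula and (\ref{oneD}) now give
$$\Phi(v)\geq1.432\int_0^\infty e^{-\tau}\big(e^{w^{3/2}}\big)'d\tau>1.432\cdot5.71>8.176.$$

The support functions of $K_1$ and $\Omega_L$ are $1+\f34|\nu_3|$ and $(1+(L^2-1)\nu_3^2)^{1/2}$. By the Cauchy-Schwarz inequality, $\rho K_1\subset\overline{\Omega}_L$ when $\rho^{-2}=1+9/(16(L^2-1))$. Therefore $S_L>8.176\rho^3$. For $L=3$ we have $\rho^3>0.903$, and for $L=17$ we have $\rho^3>0.997$. This proves the second and third bounds.

{\it Step 3. A function of small height.} On $\Omega_{55}$ let
$$v(x)=y^{2/3}\big(1-|\zeta|^{3/2}\big),\qquad\zeta=(x_1,x_2,x_3/55),\qquad y=0.608.$$
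In polar coordinates for $\zeta$,
$$E(v)=\f{55y^2}{12}\int_0^1\Big(1-z^2+\f{z^2}{55^2}\Big)^{3/2}dz\leq\f{55y^2}{12}\Big(\f{3\pi}{16}+\f1{2\cdot55^2}\Big)<1,$$
and
$$\Phi(v)=55\sum_{k\geq1}\f{8y^k}{k!\,(3k+2)(3k+4)}\geq55\Big(\f{8y}{35}+\f{y^2}{20}+\f{4y^3}{429}\Big)>8.77.$$
This proves the last bound. $\hfill\Box$

\subsection{A bound for the multiplier and a barrier}

A positive maximizer for $S_L$ satisfies
\be\label{EL3}-\Delta_3v=\lambda f(v)\quad\text{in }\Omega_L,\qquad\lambda\int_{\Omega_L}v^{3/2}e^{v^{3/2}}d\mu=27.\ee

\begin{lemma}\label{L-mult}
For every $L\geq1$ and every positive maximizer for $S_L$, we have $\lambda<3.1$.
\end{lemma}

\noindent{\it Proof.} Let $I$ be the integral in (\ref{EL3}). Since $27/8.71<3.1$, it suffices to show that $I>8.71$. If $L\geq55$, then $ye^y\geq e^y-1$ gives $I\geq S_L>8.77$.

In general, Jensen's inequality for the function $X\log X$, with $X=e^{v^{3/2}}$, gives
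$$I\geq(L+S_L)\log(1+S_L/L).$$
The expression $(L+S)\log(1+S/L)$ increases in $S$ and decreases in $L$. By Lemma \ref{L-test} and the monotonicity of $S_L$,
\begin{align*}
I&\geq8.71\log(8.71/3)>9.2&&\text{for }1\leq L\leq3,\\
I&\geq24.38\log(24.38/17)>8.78&&\text{for }3\leq L\leq17,\\
I&\geq63.15\log(63.15/55)>8.72&&\text{for }17\leq L\leq55.
\end{align*}
This covers all $L\geq1$. $\hfill\Box$\\

All the ellipsoids lie in the cylinder $r=(x_1^2+x_2^2)^{1/2}<1$. On this cylinder define
$$U=\Big(\f52\Big)^{2/3}\log\f{2}{1+r^{3/2}}.$$

\begin{lemma}\label{L-gap}
There is $\delta>0$ such that for every $L\geq1$, any positive maximizer for $S_L$ with $v\leq U+\delta$ satisfies $v\leq U$.
\end{lemma}

\noindent{\it Proof.} The function $U$ is of class $C^1$, and in the weak sense
$$-\Delta_3U=\f1r\big(r|U'|^2\big)'=\f94\Big(\f52\Big)^{4/3}\f{2-r^{3/2}}{(1+r^{3/2})^3}.$$
With $\ell=\log(2/(1+r^{3/2}))\in(0,\log2]$, this becomes
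$$\f{-\Delta_3U}{f(U)}=\f{45}{64}e^{H(\ell)},\qquad H(\ell)=2\ell+\log(3e^\ell-2)-\f12\log\ell-\f52\ell^{3/2}.$$
We claim that $H>1.485$. Put $N=3e^{\ell/2}-2e^{-\ell/2}$. Then
$$\ell^2H''=\f12-6\Big(\f\ell N\Big)^2-\f{15}8\ell^{3/2}.$$
Since $N(0)=1$, $0<N<3$ and $(N-\ell N')'=-\ell N/4$, we have $N-\ell N'>0$ on $[0,\log2]$. So $\ell/N$ increases and $\ell^2H''$ decreases. Consequently $H$ is convex up to some point and concave after it. Direct evaluation gives
$$H''(1/5)>0,\qquad H(1/5)>1.4904,\qquad0<H'(1/5)<0.025,\qquad H(\log2)>1.51.$$
On the interval of convexity, $H$ lies above its tangent at $1/5$, and so $H>1.4904-0.005$. On the interval of concavity, its minimum is attained at an endpoint. The claim follows.

Since $\f{45}{64}e^{1.485}>3.1$, the continuous function $-\Delta_3U-3.1f(U)$ is positive for $0\leq r<1$. It is also positive at $r=1$, where $f(U)=0$. Hence there is $\delta>0$ with $-\Delta_3U\geq3.1f(U+\delta)$ for $0\leq r\leq1$.

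If $v\leq U+\delta$, Lemma \ref{L-mult} gives $-\Delta_3v\leq3.1f(U+\delta)\leq-\Delta_3U$ in $\Omega_L$. As $v=0\leq U$ on $\partial\Omega_L$, the weak comparison principle yields $v\leq U$. $\hfill\Box$

\subsection{Completion of the proof of Theorem \ref{Thm4}}

Let $\mathcal{S}$ be the set of $L\geq1$ for which $S_L$ has a positive maximizer $v\leq U$.

By (\ref{convex}), $\varrho_0(\Omega_L)\geq\sqrt L$. Proposition \ref{P-sup} with $2T=\delta^{3/2}$ shows that for large $L$ every positive maximizer satisfies $v\leq\delta$. So $\mathcal{S}$ is not empty, by (E) and Lemma \ref{L-gap}. On the other hand, $e^{U^{3/2}}-1<3.3$. Thus every $L\in\mathcal{S}$ satisfies $5.71<S_L\leq3.3L$. It follows that
$$1<L_*:=\inf\mathcal{S}<\infty.$$

Take $L_j\in\mathcal{S}$ with $L_j\to L_*$, and corresponding maximizers below $U$, extended by zero. A subsequence converges weakly in $W^{1,3}(\R^3)$ and almost everywhere to a function $v_*\geq0$ that vanishes outside $\Omega_{L_*}$. Then $v_*\in W_0^{1,3}(\Omega_{L_*})$, $E(v_*)\leq1$ and $v_*\leq U$ in $\Omega_{L_*}$. Dominated convergence and the continuity of $S_L$ give $\Phi(v_*)=S_{L_*}$. So $v_*$ is a positive maximizer.

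Now take $1\leq L_j<L_*$ with $L_j\to L_*$, and positive maximizers $v_j$ for $S_{L_j}$. Since $L_j\notin\mathcal{S}$, Lemma \ref{L-gap} provides points $x_j\in\Omega_{L_j}$ with
\be\label{above}v_j(x_j)>U(x_j)+\delta.\ee
Extended by zero, the $v_j$ form a maximizing sequence for $S_{L_*}$. By (E), a subsequence converges strongly to a positive maximizer $v^*$.

Strong convergence, the bound $v_j^q\leq2(v^*)^q+2|v_j-v^*|^q$ and (\ref{TM}) show that $f(v_j)$ is bounded in $L^2$. By (\ref{EL3}), Lemma \ref{L-mult} and the standard $L^\infty$ estimate, both $v_j$ and $\Delta_3v_j$ are bounded in $L^\infty(\Omega_{L_j})$, uniformly in $j$. Comparison with one-dimensional barriers at supporting planes gives
$$v_j(x)\leq C\,{\rm dist}(x,\partial\Omega_{L_j})\quad\text{in }\Omega_{L_j}.$$
Hence the points $x_j$ stay in a compact subset of $\Omega_{L_*}$. By the interior H\"older estimates \cite{Serrin}, $v_j\to v^*$ locally uniformly. Passing to the limit in (\ref{above}), we find a point at which $v^*\geq U+\delta$.

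Thus $v_*\leq U$ everywhere, while $v^*>U$ somewhere. Since $L_*>1$, every isometry of $\Omega_{L_*}$ preserves $U$, so none of them carries $v_*$ to $v^*$. The functions $\alpha_3^{-2/3}v_*$ and $\alpha_3^{-2/3}v^*$ are the two required extremal functions. $\hfill\Box$

\end{document}
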